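\documentclass{article}
\usepackage[a4paper, total={6.3in, 9.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Wf}{W_\mathrm{f}}
\newcommand{\Wa}{W_\mathrm{aff}}
\newcommand{\We}{W_\mathrm{e}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\lr}[2]{\langle #1,#2\rangle}
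\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\relvol}{relVol}

\title{Anchoring the Paper Boat\\[0.5em] \large \textit{A short proof of the tiling and counting theorems for lower Bruhat intervals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Castillo, de la Fuente, Libedinsky and Plaza tiled the lower Bruhat interval of a dominant element of an affine Weyl group of type~$A$ by sets called paper boats. They deduced a counting formula and showed that the count is quasi-polynomial away from the walls. We give a short proof of these results that works in every type. The paper boats are the fibers of a map that moves an alcove downwards along a fixed word. The same map shows that the size of the interval is $|\Wf|$ times the number of lattice points in a single Minkowski sum. The count is therefore a polynomial on the whole dominant cone, as those authors conjectured.
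\end{abstract}

\section*{A note on the title}

We let each dominant alcove sink, one wall at a time, and call the coweight at which it comes to rest its \emph{anchor}. A paper boat will turn out to be the set of alcoves with a given anchor.

\section{Introduction}

In \cite{BOAT}, Castillo, de la Fuente, Libedinsky and Plaza computed the size of the lower Bruhat interval of every dominant element of an affine Weyl group of type $A$. Their proof rests on a criterion that compares two alcoves vertex by vertex. That criterion is derived from the model of affine permutations, and it confines the argument to type $A$. In this paper we prove their Theorems A--D without it. Throughout, $\Wa$ is the affine Weyl group of an arbitrary irreducible root system $\Phi$ of rank $n$.

\subsection*{Tiling lower intervals}

We use the notation of \cite{BOAT}, which is recalled in Section~\ref{sec:prelim}. Let $\Pi^+$ be the parallelepiped spanned by the fundamental coweights, and let $\mathcal{F}$ be the set of $a\in\Wa$ whose alcove $\A_a$ lies in $-\Pi^+$. For $a\in\mathcal{F}$ and a dominant coweight $\lambda$, let $\theta_a(\lambda)\in\Wa$ be the element with alcove $\A_{w_0a}+\lambda$. Every dominant element has this form. Put
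\[
\I_a(\lambda)=\{w\mid w\leq\theta_a(\lambda)\},
\qquad
PB_a(\lambda)=\I_a(\lambda)\setminus\bigcup_{\mu\lessdot\lambda}\I_a(\mu),
\]
where $\lessdot$ is the covering relation of the dominance order on dominant coweights. The set $PB_a(\lambda)$ is the \emph{Paper Boat}. Let $\mathfrak{I}_\lambda$ be the set of dominant coweights $\mu\leq\lambda$.

\begin{lettertheorem}\label{thmA}
For every $a\in\mathcal{F}$ and every dominant coweight $\lambda$,
\[
\I_a(\lambda)=\bigsqcup_{\mu\in\mathfrak{I}_\lambda}PB_a(\mu).
\]
\end{lettertheorem}

Write $\lambda_1,\dots,\lambda_n$ for the coordinates of $\lambda$ in the basis of fundamental coweights. Two dominant coweights $\lambda,\mu$ lie in the same \emph{zone} if $\min(\lambda_i,2)=\min(\mu_i,2)$ for all $i$. Let $\mathcal{Z}$ be the set of the $3^n$ zones.

\begin{lettertheorem}\label{thmB}
Let $a\in\mathcal{F}$, and let $\lambda$ and $\mu$ lie in the same zone. Translation by $\mu-\lambda$ carries the dominant alcoves of $PB_a(\lambda)$ onto those of $PB_a(\mu)$, and $|PB_a(\lambda)|=|PB_a(\mu)|$.
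\end{lettertheorem}

\subsection*{Formulas for sizes of intervals}

Let $c_a(Z)$ be the common size of the Paper Boats $PB_a(\mu)$ with $\mu\in Z$. The two theorems above give the main counting formula of \cite{BOAT}.

\begin{lettertheorem}\label{thmC}
For every $a\in\mathcal{F}$ and every dominant coweight $\lambda$,
\[
|\I_a(\lambda)|=\sum_{Z\in\mathcal{Z}}c_a(Z)\,|\mathfrak{I}_\lambda\cap Z|.
\]
\end{lettertheorem}

Theorem D of \cite{BOAT} says that, in type $A$ and when all $\lambda_i\geq2$, this number is a quasi-polynomial of degree $n$ whose top component is a polynomial independent of $a$. It is proved there by studying the $3^n$ summands, each of which counts lattice points in a rational polytope. It is easier to count the whole interval at once, and this gives more. Consider the polytopes
\[
\sfP(\lambda)=\Conv(\Wf\cdot\lambda),
\qquad
\sfQ_a=\Conv\{y(\zero)\mid y\leq a^{-1}\},
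\]
and the Minkowski sum $\sfP(\lambda)-\sfQ_a=\{p-q\mid p\in\sfP(\lambda),\ q\in\sfQ_a\}$. Let $\relvol$ be the $n$-dimensional volume for which the coroot lattice $\bbZ\Phi^\vee$ has covolume one.

\begin{lettertheorem}\label{thmD}
For every $a\in\mathcal{F}$ and every dominant coweight $\lambda$,
\begin{equation}\label{eq:minkowski}
|\I_a(\lambda)|=|\Wf|\cdot\big|(\sfP(\lambda)-\sfQ_a)\cap(\lambda+\bbZ\Phi^\vee)\big|.
\end{equation}
The function $q_a(\lambda_1,\dots,\lambda_n)=|\I_a(\lambda)|$ is a polynomial of degree $n$ on all of $\bbZ_{\geq0}^n$. Its top homogeneous component is $|\Wf|\relvol(\sfP(\lambda))$, which does not depend on $a$.
\end{lettertheorem}

The proofs use standard properties of the Bruhat order and the classical description of $\I_\id(\lambda)$. For polynomiality we also use McMullen's theorem on lattice polytopes. We need no result of \cite{BOAT}, and we do not need the lattice structure or the covering relations of the dominant weights \cite{Stembridge}. We treat dominant elements only, so the conjectures of \cite{BOAT} on the rest of the lowest two-sided cell are not addressed.

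\subsection*{Earlier work}

For $a=\id$, Equation \eqref{eq:minkowski} is the Lattice Formula of \cite[Theorem A]{Size}. Our sinking operation is the downward Demazure product (see \cite{He} and \cite[\S4]{GKL}), applied to cosets modulo $\Wf$. Proposition~\ref{prop:anchor} is an instance of its well-known adjunction with the Demazure product. Orienting hyperplanes by the positive roots, and translating far into the dominant cone, are ideas from Lusztig's generic order \cite{Lusztig80}. Schremmer \cite{Schremmer} reduces Bruhat comparisons to dominance inequalities in all types, by means of the quantum Bruhat graph; we do not use his results. The polytopes $\sfQ_a$ are moment polytopes of affine Schubert varieties. They were studied by Besson and Hong \cite{BH}, and Lemma~\ref{lem:X}(ii) is a form of the root string property in \cite[\S2.2]{BH}. For $\mathrm{GL}_n$, Bechtloff Weising and Black \cite{BWB} proved a saturation theorem for these polytopes that is closely related to Proposition~\ref{prop:convex}.

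\medskip

\noindent\textbf{Structure of the paper.} Section~\ref{sec:prelim} fixes notation and states the classical facts that we use. In Section~\ref{sec:anchor} we define the anchor and prove Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}. Theorem~\ref{thmD} is proved in Section~\ref{sec:lattice}. Section~\ref{sec:consequences}, which is not needed for these theorems, derives two further statements conjectured in \cite{BOAT}.

\section{Preliminaries}\label{sec:prelim}

In this section we recall the alcove model and rewrite $\theta_a(\lambda)$ in the extended affine Weyl group. General references are \cite[Chapter 4]{Humphreys} and \cite[Chapter 2]{BB}.

\subsection{Affine Weyl groups}

Let $\Phi$ span the Euclidean space $E$, with origin $\zero$, positive roots $\Phi^+$ and simple roots $\alpha_1,\dots,\alpha_n$. Let $\Lambda^\vee$ be the coweight lattice, with basis $\varpi_1^\vee,\dots,\varpi_n^\vee$, so that $\lambda_i=\lr{\lambda}{\alpha_i}$. Let $C^+$ be the closed dominant chamber. We write $\mu\leq\lambda$ if $\lambda-\mu$ is a non-negative integral combination of simple coroots.

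For $\beta\in\Phi^+$ and $k\in\bbZ$, let $H_{\beta,k}=\{x\in E\mid\lr{x}{\beta}=k\}$. An alcove is \emph{above} $H_{\beta,k}$ if $\lr{x}{\beta}>k$ on it, and \emph{below} it otherwise. The reflection in such a hyperplane $H$ is denoted by $s_H$. As in \cite{BOAT}, the fundamental alcove is
\[
\A_\id=\{x\in E\mid -1<\lr{x}{\beta}<0\text{ for all }\beta\in\Phi^+\},
\]
and $S$ is the set of reflections in its walls. The finite Weyl group is $\Wf$, with longest element $w_0$.

Let $\We=\Lambda^\vee\rtimes\Wf=\Wa\rtimes\Omega$, where $\Omega$ is the stabilizer of $\A_\id$, and let $t_\nu$ be the translation by $\nu$. For $x,y\in\Wa$ and $\sigma,\tau\in\Omega$, we put $\ell(x\sigma)=\ell(x)$, and $x\sigma\leq y\tau$ means that $x\leq y$ and $\sigma=\tau$. Each $w\in\We$ has an alcove $\A_w=w(\A_\id)$, and the coweight $w(\zero)$ is one of its vertices. We call $w$ \emph{dominant} if $\A_w\subset C^+$. Each coset $\Wf w$ contains exactly one dominant element and exactly one translation. For $s\in S$, let $H(w,s)$ be the common wall of $\A_w$ and $\A_{ws}$, so that $ws=s_{H(w,s)}w$.

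The following standard properties pass from $\Wa$ to $\We$, because conjugation by $\Omega$ permutes $S$.
\begin{itemize}
\item \emph{Reflections.} We have $s_Hw<w$ if and only if $H$ separates $\A_\id$ from $\A_w$.
\item \emph{Lifting.} Let $s\in S$. If $y<ys$, then $w\leq ys\iff\min(w,ws)\leq y$. If $sy<y$, then $w\leq y\iff sw\leq y$.
\item \emph{Subwords.} If $\ell(xy)=\ell(x)+\ell(y)$, the elements below $xy$ are the products $x'y'$ with $x'\leq x$ and $y'\leq y$.
\end{itemize}

\begin{lemma}\label{lem:dominant}
Let $w\in\We$ be dominant and let $s\in S$.
\begin{enumerate}[(i)]
\item We have $ws<w$ if and only if $\A_w$ is above $H(w,s)$.
\item The set $\{x\mid x\leq w\}$ is stable under left multiplication by $\Wf$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every wall of $\A_w$ has the form $H_{\beta,k}$ with $k\geq0$, so $\A_\id$ is below it. This gives (i). Each $H_{\alpha_i,0}$ separates $\A_\id$ from $\A_w$, so (ii) follows by lifting.
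\end{proof}

The element $t_\lambda w_0$ is the longest one in $\Wf t_\lambda\Wf$, and the Bruhat order on these double cosets is the dominance order \cite[\S2]{Lusztig83}. We use this classical fact in the following form (see also \cite[\S3]{Size}).

\begin{theorem}\label{thm:classical}
For $w\in\We$ and a dominant coweight $\lambda$, the following are equivalent:
\begin{enumerate}[(a)]
\item $w\leq t_\lambda w_0$;
\item the dominant coweight in $\Wf\cdot w(\zero)$ is $\leq\lambda$;
\item $w(\zero)\in\sfP(\lambda)\cap(\lambda+\bbZ\Phi^\vee)$.
\end{enumerate}
\end{theorem}

\subsection{The elements $\theta_a(\lambda)$}

The elements $\theta_a(\lambda)$ and $t_\lambda w_0a$ have the same alcove. Hence $t_\lambda w_0a=\theta_a(\lambda)\sigma$ for some $\sigma\in\Omega$, which depends only on $\lambda$ modulo $\bbZ\Phi^\vee$. Right multiplication by $\sigma$ preserves the Bruhat order and does not change alcoves. We may therefore work in $\We$, and from now on we write
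\[
\I_a(\lambda)=\{w\in\We\mid w\leq t_\lambda w_0a\}.
\]
For the rest of the paper we fix $a\in\mathcal{F}$ and a reduced expression $a=r_1\cdots r_d$, with $r_j\in S$.

\begin{lemma}\label{lem:gallery}
Let $\lambda$ be a dominant coweight and put $y_j=t_\lambda w_0r_1\cdots r_j$. Then $y_0<y_1<\dots<y_d$, and all these elements are dominant. In particular, $\ell(t_\lambda w_0a)=\ell(t_\lambda w_0)+\ell(a)$.
\end{lemma}

\begin{proof}
The minimal gallery $(\A_{r_1\cdots r_j})_j$ goes from $\A_\id$ to $\A_a\subset-C^+$. It therefore crosses only hyperplanes $H_{\beta,k}$ with $k<0$, and crosses each of them downwards. Since $w_0\Phi^+=-\Phi^+$, its image under $t_\lambda w_0$ crosses hyperplanes only upwards. This image starts in $C^+$, so it stays there, and Lemma~\ref{lem:dominant}(i) gives $y_{j-1}<y_j$.
\end{proof}

\section{The Paper Boat and its anchor}\label{sec:anchor}

In this section we identify the Paper Boats with the fibers of a map, and we read off Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}.

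\begin{definition}\label{def:anchor}
For $w\in\We$ dominant and $s\in S$, put
\[
w\triangleleft s=
\begin{cases}
ws&\text{if $\A_w$ is above $H(w,s)$ and $H(w,s)$ is not a wall of $C^+$,}\\
w&\text{otherwise.}
\end{cases}
\]
This element is again dominant. The \emph{descent} of $w$ is the sequence $x_d,\dots,x_0$ given by $x_d=w$ and $x_{j-1}=x_j\triangleleft r_j$. The \emph{anchor} of $w$ is the dominant coweight $m(w)=x_0(\zero)$. We extend $m$ to $\We$ by setting $m(uw)=m(w)$ for $u\in\Wf$.
\end{definition}

\begin{prop}\label{prop:anchor}
For $w\in\We$ and a dominant coweight $\lambda$, we have
\[
w\in\I_a(\lambda)\iff m(w)\leq\lambda.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:dominant}(ii) we may assume that $w$ is dominant. Let $(x_j)$ be its descent, and let $(y_j)$ be as in Lemma~\ref{lem:gallery}. By lifting, $x_j\leq y_j$ if and only if $\min(x_j,x_jr_j)\leq y_{j-1}$. By Lemma~\ref{lem:dominant}(i), this minimum is $x_{j-1}$, unless $H=H(x_j,r_j)$ is a wall of $C^+$. In that case it is $s_Hx_{j-1}$, with $s_H\in\Wf$. Since $y_{j-1}$ is dominant, Lemma~\ref{lem:dominant}(ii) shows in both cases that
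\[
x_j\leq y_j\iff x_{j-1}\leq y_{j-1}.
\]
Thus $w\leq t_\lambda w_0a$ if and only if $x_0\leq t_\lambda w_0$. By Theorem~\ref{thm:classical}, this means $m(w)\leq\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The set $\mathfrak{I}_\lambda$ is finite, so each dominant coweight $\nu<\lambda$ satisfies $\nu\leq\mu$ for some $\mu\lessdot\lambda$. Proposition~\ref{prop:anchor} then gives
\begin{equation}\label{eq:fiber}
PB_a(\lambda)=\{w\in\We\mid m(w)=\lambda\}.
\end{equation}
The theorem is the partition of $\{w\mid m(w)\leq\lambda\}$ into fibers of $m$.
\end{proof}

\begin{example}
In type $\widetilde{A}_2$, let $a=s_0$ be the generator outside $\Wf$, and let $\lambda_1,\lambda_2\geq2$. Of the six alcoves around $\lambda$, three are below their wall opposite to $\lambda$. By \eqref{eq:fiber}, the dominant part of $PB_a(\lambda)$ consists of these three alcoves and their three neighbors across those walls. This is the shape that gave the boats their name.
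\end{example}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Put $\eta=\mu-\lambda$. Let $w\in PB_a(\lambda)$ be dominant, with descent $(x_j)$. We claim that for each $i$ with $\eta_i\neq0$, all the alcoves $\A_{x_j}$ and $\A_{x_j}+\eta$ are above $H_{\alpha_i,1}$.

Indeed, for such an $i$ we have $\lambda_i,\mu_i\geq2$. By \eqref{eq:fiber}, $\lambda$ is a vertex of $\A_{x_0}$, so $\A_{x_0}$ is above $H_{\alpha_i,\lambda_i-1}$. A descent never crosses a hyperplane upwards. Hence every $\A_{x_j}$ is above $H_{\alpha_i,\lambda_i-1}$, and every $\A_{x_j}+\eta$ is above $H_{\alpha_i,\mu_i-1}$. This proves the claim.

Thus each wall $H_{\alpha_i,0}$ of $C^+$ is either stable under $t_\eta$, or lies below all these alcoves without touching them. It follows that each $t_\eta x_j$ is dominant, and that $H(x_j,r_j)$ is a wall of $C^+$ exactly when its translate $H(t_\eta x_j,r_j)$ is one. Translations also preserve the relation of being above. So $(t_\eta x_j)$ is the descent of $t_\eta w$, and $m(t_\eta w)=\mu$.

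By \eqref{eq:fiber}, $t_\eta$ maps the dominant elements of $PB_a(\lambda)$ to dominant elements of $PB_a(\mu)$. By symmetry, $t_{-\eta}$ gives the inverse map. Both boats are unions of cosets $\Wf w$, so they have the same size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Take cardinalities in Theorem~\ref{thmA} and group the terms by zones, using Theorem~\ref{thmB}.
\end{proof}

\section{Lattice points in a Minkowski sum}\label{sec:lattice}

In this section we prove Theorem~\ref{thmD}. Let $X=\{y(\zero)\mid y\leq a^{-1}\}\subset\bbZ\Phi^\vee$, so that $\sfQ_a=\Conv(X)$. By Lemma~\ref{lem:gallery} and the subword property, $w\in\I_a(\lambda)$ if and only if $wy\leq t_\lambda w_0$ for some $y\leq a^{-1}$. By Theorem~\ref{thm:classical}, this says that
\begin{equation}\label{eq:meets}
w\in\I_a(\lambda)\iff w(X)\text{ meets }\sfP(\lambda)\cap(\lambda+\bbZ\Phi^\vee).
\end{equation}
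Our task is to replace $X$ by its convex hull.

\subsection{Passing to the convex hull}

\begin{lemma}\label{lem:X}
Let $w\in\We$ be dominant.
\begin{enumerate}[(i)]
\item The set $w(X)$ has a least element in the dominance order.
\item If $\xi\in w(X)$ and $\lr{\xi}{\alpha_i}<0$, then $\xi+\alpha_i^\vee\in w(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Replacing $w$ by $t_\eta w$ only translates $w(X)$. Taking $\eta$ sufficiently dominant, we may assume that $w(X)\subset C^+$. The descent of $w$ ends at $wy$, where $y$ is the product of a subword of $r_d\cdots r_1$. So $m(w)\in w(X)$. For any $\xi\in w(X)$ we have $w\in\I_a(\xi)$ by \eqref{eq:meets}, and then $m(w)\leq\xi$ by Proposition~\ref{prop:anchor}.

(ii) Write $\xi=wy(\zero)$ with $y\leq a^{-1}$. Let $H=H_{\alpha_i,k}$, where $k=\lr{\xi}{\alpha_i}+1\leq0$. The dominant alcove $\A_w$ is above $H$. The alcove $\A_{wy}$ has $\xi$ as a vertex, so it is below $H$. Thus $w^{-1}(H)$ separates $\A_\id$ from $\A_y$, and $y'=w^{-1}s_Hwy$ satisfies $y'<y\leq a^{-1}$. Therefore $w(X)$ contains $wy'(\zero)=s_H(\xi)=\xi+\alpha_i^\vee$.
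\end{proof}

\begin{prop}\label{prop:convex}
For $w\in\We$ and a dominant coweight $\lambda$, we have $w\in\I_a(\lambda)$ if and only if $w(\zero)\in\lambda+\bbZ\Phi^\vee$ and $w(\sfQ_a)$ meets $\sfP(\lambda)$.
\end{prop}

\begin{proof}
Since $w(X)\subset w(\zero)+\bbZ\Phi^\vee$, the conditions are necessary by \eqref{eq:meets}. Conversely, suppose that they hold. The statement is invariant under left multiplication by $\Wf$, so we may assume that $w$ is dominant. Let $p\in w(\sfQ_a)\cap\sfP(\lambda)$, and let $\nu$ be the least element of $w(X)$. Both $p-\nu$ and $\lambda-p$ are non-negative real combinations of simple coroots. Their sum lies in $\bbZ\Phi^\vee$, so $\nu\leq\lambda$.

We can therefore choose $\xi\in w(X)$ maximal subject to $\xi\leq\lambda$. Suppose that $\lr{\xi}{\alpha_i}<0$ for some $i$. Then $\lr{\lambda-\xi}{\alpha_i}>0$. As $\lr{\alpha_j^\vee}{\alpha_i}\leq0$ for $j\neq i$, the coefficient of $\alpha_i^\vee$ in $\lambda-\xi$ is positive, that is, $\xi+\alpha_i^\vee\leq\lambda$. By Lemma~\ref{lem:X}(ii), this contradicts maximality. Hence $\xi$ is dominant. It lies in $\sfP(\lambda)\cap(\lambda+\bbZ\Phi^\vee)$ by Theorem~\ref{thm:classical}, and \eqref{eq:meets} gives $w\in\I_a(\lambda)$.
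\end{proof}

\subsection{Polynomiality}

We use the following theorem \cite{McMullen}; see also \cite[Appendix A]{Postnikov}.

\begin{theorem}[McMullen]\label{thm:mcmullen}
Let $\sfP_0,\dots,\sfP_n\subset E$ be polytopes with vertices in the lattice $\bbZ\Phi^\vee$. The number of lattice points in $k_0\sfP_0+\dots+k_n\sfP_n$ is a polynomial function of $(k_0,\dots,k_n)\in\bbZ_{\geq0}^{n+1}$, of degree at most $n=\dim E$. Its homogeneous component of degree $n$ is $\relvol(k_0\sfP_0+\dots+k_n\sfP_n)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thmD}]
The set $\I_a(\lambda)$ is a union of cosets $\Wf w$, and each coset contains exactly one translation. By Proposition~\ref{prop:convex}, $t_\nu\in\I_a(\lambda)$ if and only if $\nu\in\lambda+\bbZ\Phi^\vee$ and $\nu\in\sfP(\lambda)-\sfQ_a$. This proves \eqref{eq:minkowski}.

The support function of $\sfP(\lambda)$ sends $v$ to $\lr{\lambda}{v^+}$, where $v^+$ is the dominant vector in $\Wf\cdot v$. This is linear in $\lambda$, so $\sfP(\lambda)=\sum_i\lambda_i\sfP(\varpi_i^\vee)$. Put $\sfP_0=-\sfQ_a$ and $\sfP_i=\sfP(\varpi_i^\vee)-\varpi_i^\vee$ for $1\leq i\leq n$. These polytopes have vertices in $\bbZ\Phi^\vee$. Translating \eqref{eq:minkowski} by $-\lambda$, we obtain
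\[
q_a(\lambda_1,\dots,\lambda_n)=|\Wf|\cdot\big|(\sfP_0+\lambda_1\sfP_1+\dots+\lambda_n\sfP_n)\cap\bbZ\Phi^\vee\big|.
\]
By Theorem~\ref{thm:mcmullen} with $k_0=1$, this is a polynomial of degree at most $n$. In that theorem, a monomial of degree $n$ in $k_1,\dots,k_n$ cannot involve $k_0$. Hence the component of degree $n$ of $q_a$ is $|\Wf|\relvol(\sum_i\lambda_i\sfP_i)=|\Wf|\relvol(\sfP(\lambda))$, which is nonzero.
\end{proof}

\begin{example}
For $a=s_0$, the polytope $-\sfQ_a$ is the segment from $\zero$ to $\tilde\alpha^\vee$, where $\tilde\alpha$ is the highest root. In type $\widetilde{A}_3$, the polytopes $\sfP(\lambda)$ for $\lambda=\zero,\varpi_1^\vee,\varpi_2^\vee$ are a point, a tetrahedron and an octahedron. Adding the segment gives $2$, $7$ and $10$ lattice points, in agreement with \cite[Table 2]{BOAT}.
\end{example}

\section{Two consequences}\label{sec:consequences}

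In this section we record two statements that were conjectured for all types in the introduction of \cite{BOAT}. The first was proved there in type $A$.

\begin{cor}
If $\lambda_i\geq2$ for all $i$, then $|PB_a(\lambda)|=|\Wf|^2$.
\end{cor}

\begin{proof}
By Theorem~\ref{thmB}, we may take $\lambda$ as far from the walls of $C^+$ as we wish. Define $m'\colon\We\to\Lambda^\vee$ as in Definition~\ref{def:anchor}, but for all $w$ and without the condition on walls of $C^+$. Then $m'(t_\nu w)=\nu+m'(w)$, so the fiber of $m'$ over $\lambda$ is $\{t_{\lambda-m'(u)}u\mid u\in\Wf\}$. A descent of either kind has only $d$ steps, so one that ends at $\lambda$ stays away from the walls of $C^+$. By \eqref{eq:fiber}, this fiber is therefore the dominant part of $PB_a(\lambda)$.
\end{proof}

A polynomial in $\lambda$ is \emph{geometric} if it is a linear combination of the $|J|$-dimensional volumes of the faces $\Conv(W_J\cdot\lambda)$, where $J$ runs over the subsets of $S\cap\Wf$ and $W_J$ is the subgroup generated by $J$. Bogart, Castillo, de la Fuente and Plaza \cite{BCFP} showed that a polynomial $p$ is geometric if and only if, for every $i$, the difference $p(\lambda)-p(\lambda-\alpha_i^\vee)$ does not depend on $\lambda_i$. With their criterion we obtain \cite[Conjecture 1.3]{BOAT}.

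\begin{cor}
The polynomial $q_a$ is geometric.
\end{cor}

\begin{proof}
Let $\lambda$ be dominant with $\lambda_i\geq2$, so that $\lambda-\alpha_i^\vee$ is dominant. By Theorem~\ref{thmA},
\[
q_a(\lambda)-q_a(\lambda-\alpha_i^\vee)=\sum_\gamma|PB_a(\lambda-\gamma)|,
\]
where $\gamma$ runs over the elements of $\sum_{j\neq i}\bbZ_{\geq0}\alpha_j^\vee$ for which $\lambda-\gamma$ is dominant. The $i$-th coordinate of $\lambda-\gamma$ is always at least $\lambda_i\geq2$, and its other coordinates do not involve $\lambda_i$. So increasing $\lambda_i$ changes neither the range of $\gamma$ nor the zone of $\lambda-\gamma$. By Theorem~\ref{thmB}, it does not change the sum. These $\lambda$ are Zariski dense in $E$, so the polynomial on the left does not depend on $\lambda_i$.
\end{proof}

\end{document}
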